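\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathbf{BV}}
\newcommand{\xa}{\mathsf{a}}
\newcommand{\xb}{\mathsf{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tv}{\mathop{\rm TV}}

\title{Global existence for a drop in a gas-tube:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Amadori, Baiti, Corli and Dal Santo on the global existence of weak entropic solutions, for large data, to a model of inviscid flow with two stationary phase interfaces. The explicit threshold on the data is the same as theirs. The proof rests on one inequality: among collections of waves of controlled size with a given total jump, the Riemann solution has the least weighted strength.
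\end{abstract}

\smallskip

\noindent\textit{2010~Mathematics Subject Classification:} 35L65, 35L60, 35L67, 76T99.

\section{Introduction}\label{sec:intro}

Glimm's theorem \cite{Glimm} provides global solutions to one-dimensional hyperbolic systems of conservation laws when the data have small total variation. For {\em large} data, bounds on the variation are known only for systems with a special structure; see \cite{Dafermos}. This paper deals with one such system,
\begin{equation}\label{eq:system}
\left\{
\begin{array}{ll}
v_t-u_x&=0\,,\\
u_t+p(v,\lambda)_x&=0\,,\\
\lambda_t&=0\,,
\end{array}
\right.
\qquad\quad p(v,\lambda)=\frac{a^2(\lambda)}{v}\,,
\end{equation}
which comes from Fan's model of liquid--vapor transitions \cite{Fan}. The unknown $U=(v,u,\lambda)$ takes values in $\Omega=\,]0,+\infty[\,\times\R\times[0,1]$ and lists the specific volume, the velocity and the mass fraction of vapor. The coefficient $a$ is positive and of class $C^1$.

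When $\lambda$ is constant, Nishida \cite{Nishida} obtained global solutions for data of any finite variation. For variable $\lambda$, large-data results are due to Amadori and Corli \cite{AC-siam} and to Asakura and Corli \cite{AsC}. Amadori, Baiti, Corli and Dal Santo found much weaker conditions on the data when $\lambda$ has one jump \cite{ABCD1} or two \cite{ABCD,ABCD3}; see also \cite{DalSanto}. We consider the configuration of \cite{ABCD}, namely
\begin{equation}\label{eq:data}
U(x,0)=U_o(x)=\bigl(v_o(x),u_o(x),\lambda_o(x)\bigr)\,,\qquad
\lambda_o(x)=\begin{cases}
\lambda_\ell&\text{if }x<\xa\,,\\
\lambda_m&\text{if }\xa<x<\xb\,,\\
\lambda_r&\text{if }x>\xb\,,
\end{cases}
\end{equation}
where the constants $a_\ell=a(\lambda_\ell)$, $a_m=a(\lambda_m)$, $a_r=a(\lambda_r)$ satisfy
\begin{equation}\label{eq:case}
a_m\le\min\{a_\ell,a_r\}\,.
\end{equation}
If $a$ is increasing, this describes for instance a drop of liquid with gas on both sides.

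Our purpose is a simpler proof of the main theorem of \cite{ABCD}. The original proof tracks fronts and examines their interactions two at a time. To keep the number of fronts finite it stores small reflected waves on the interfaces, and it then has to show that this error vanishes in the limit. We show instead that {\em any number} of waves, lying on either side of an interface, can be replaced in one step by a Riemann solution without increasing their weighted strength (Proposition~\ref{prop:local}). The proof reduces to a scalar identity, and what matters is the total amount of shocks and of rarefactions in each family. The classical Glimm scheme, on a grid containing the two interfaces, then gives the theorem.

Several ingredients come from earlier work. The translation invariance of the wave curves and its use in Glimm's scheme are due to Nishida \cite{Nishida}; Proposition~\ref{prop:local} is a weighted, two-phase version of his interaction estimate. A heavier weight for shocks was introduced by Amadori and Guerra \cite{AG}, and our weights are a limiting case of those in \cite{ABCD}. The reflection bound \eqref{eq:reflection} is due to Amadori and Corli \cite{AC-lyon}; we derive it here from convexity. A Glimm scheme for \eqref{eq:system} was proposed by Peng \cite{Peng}, whose interaction estimates were improved in \cite{AC-glimm}. The consistency argument is Glimm's \cite{Glimm}. All these estimates, as far as we need them, are proved below: we take for granted only the form of the wave curves and Helly's theorem.

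Section~\ref{sec:main} states the theorem. Sections~\ref{sec:Riemann} and~\ref{sec:scheme} recall the Riemann problem and the scheme. The interaction estimates are in Section~\ref{sec:interactions}. In Section~\ref{sec:convergence} we pass to the limit and compare the proof with that of \cite{ABCD}.

\section{Main Result}\label{sec:main}

We write $\cL$, $\cM$, $\cR$ for the regions $x<\xa$, $\xa<x<\xb$, $x>\xb$, and set
\[
\alpha=\frac{a_\ell-a_m}{a_\ell+a_m}\,,\qquad \beta=\frac{a_r-a_m}{a_r+a_m}\,.
\]
Both numbers lie in $[0,1[$. In the notation of \cite{ABCD}, $\alpha=|\eta|/2$ and $\beta=|\zeta|/2$. Under the {\em stability} condition
\begin{equation}\label{eq:stab}
\max\bigl\{(1+\beta)\alpha,\ (1+\alpha)\beta\bigr\}<1
\end{equation}
we define
\begin{equation}\label{eq:H}
\cH=\max\left\{\frac{2\beta}{1-(1+\beta)\alpha}\,,\ \frac{2\alpha}{1-(1+\alpha)\beta}\right\}.
\end{equation}
The threshold function of \cite{ABCD} is, for $r>0$,
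\[
\cK(r)=\frac{2}{1+r}\log\Bigl(1+\frac2r\bigl(1+\sqrt{1+r}\,\bigr)\Bigr)
=\frac{2}{1+r}\operatorname{arccosh}\Bigl(1+\frac2r\Bigr).
\]
It decreases strictly from $+\infty$ to $0$. With $p_o=p(v_o,\lambda_o)$ and $\tv(f_1,f_2)=\tv f_1+\tv f_2$, let
\[
T_\ell=\tv_{x\le\xa}\Bigl(\log p_o,\frac{u_o}{a_\ell}\Bigr),\quad
T_m=\tv_{\xa\le x\le\xb}\Bigl(\log p_o,\frac{u_o}{a_m}\Bigr),\quad
T_r=\tv_{x\ge\xb}\Bigl(\log p_o,\frac{u_o}{a_r}\Bigr).
\]
At $\xa$ and at $\xb$, the pair $(p_o,u_o)$ may be given either of its one-sided limits. Thus a jump of the data at an interface is counted once, in whichever adjacent region one prefers. Left limits give the convention of \cite[Section~6.2]{ABCD}, where these two jumps are counted in $\cM$ and in $\cR$.

By a {\em weak entropic solution} we mean a function $U=(v,u,\lambda_o)$ such that
\begin{equation}\label{eq:weak}
\mathcal I(U):=\int_0^{\infty}\!\!\int_\R\bigl(E(U)\varphi_t+Q(U)\varphi_x\bigr)\,dx\,dt+\int_\R E(U_o)\,\varphi(x,0)\,dx\ \ge\ 0
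\end{equation}
for all nonnegative $\varphi\in C^1_c(\R\times[0,+\infty[)$ and for each of the pairs
\begin{equation}\label{eq:pairs}
(E,Q)=\pm(v,-u)\,,\qquad \pm(u,p)\,,\qquad \bigl(\tfrac12u^2-a^2(\lambda)\log v,\ pu\bigr).
\end{equation}
The first four pairs express the equations and the initial condition, the last one the entropy inequality.

\begin{theorem}[{\cite[Theorem~2.1]{ABCD}}]\label{thm:main}
Assume \eqref{eq:case} and \eqref{eq:stab}, and let $T_\ell,T_m,T_r$ be finite. Unless $\alpha=\beta=0$, assume also that
\begin{equation}\label{eq:hyp}
T_\ell+\frac{1}{1+\cH}\,T_m+T_r\le\cK(\cH)\,.
\end{equation}
Then problem \eqref{eq:system}, \eqref{eq:data} has a weak entropic solution for $t\in[0,+\infty[$. Its values lie in a compact subset of $\Omega$, and $(v,u)\in L^\infty([0,+\infty[;\BV(\R))$.
\end{theorem}

In \cite{ABCD} the inequalities \eqref{eq:case} and \eqref{eq:hyp} are strict. The assumption $\inf v_o>0$ made there follows from the finiteness of $T_\ell,T_m,T_r$.

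The proof uses two constants,
\begin{equation}\label{eq:constants}
\xi=1+\cH\,,\qquad m_o=\tfrac12\,(\xi T_\ell+T_m+\xi T_r)\,.
\end{equation}
In terms of them, \eqref{eq:hyp} says precisely that
\begin{equation}\label{eq:key}
\cH\,(\cosh m_o-1)\le2\,.
\end{equation}
If $\alpha=\beta=0$, then $\cH=0$ and \eqref{eq:key} is trivial, so this case needs no separate treatment.

\section{The Riemann Problem}\label{sec:Riemann}

We call {\em jump} from a left state $U_-$ to a right state $U_+$ the vector
\[
X=(X_1,X_2)=\tfrac12\,(\log p_+-\log p_-,\ u_+-u_-)\,.
\]
Jumps add along any sequence of states. We write $[\eps]_\pm=\max\{\pm\eps,0\}$ and
\[
g(s)=\sinh s-s\,,\qquad
h(\eps)=\eps-g([\eps]_-)=\begin{cases}\eps&\text{if }\eps\ge0\,,\\ \sinh\eps&\text{if }\eps<0\,.\end{cases}
\]
The elementary waves of \eqref{eq:system} are as follows; see for instance \cite[Section~3]{AC-siam}. A $2$-wave is a stationary contact discontinuity across which $p$ and $u$ are continuous, so its jump is zero. Across $1$- and $3$-waves $\lambda$ is constant, and a wave of strength $\eps\in\R$ has jump
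\begin{equation}\label{eq:jumps}
\bigl(-\eps,\,a\,h(\eps)\bigr)\quad\text{(family $1$)}\,,\qquad
\bigl(\eps,\,a\,h(\eps)\bigr)\quad\text{(family $3$)}\,.
\end{equation}
It is a rarefaction if $\eps>0$ and a Lax shock if $\eps<0$. Waves of family $1$ move to the left and waves of family $3$ to the right. The modulus of the speed is $p/a$ inside a rarefaction and $\sqrt{p_-p_+}/a$ for a shock. Since \eqref{eq:jumps} involves the side states only through $a$, we may regard a wave as given by its family, its strength and its region. From now on, ``wave'' means $1$- or $3$-wave.

Fix $\bar x\in\R$, and let $a_1$ and $a_3$ be the values of $a(\lambda_o)$ just to the left and just to the right of $\bar x$. The {\em Riemann solution at $\bar x$ with jump $X$} consists of a $1$-wave $\eps_1$ on the left and a $3$-wave $\eps_3$ on the right, separated by the contact discontinuity if $\bar x\in\{\xa,\xb\}$. The strengths solve
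\begin{equation}\label{eq:RP}
\eps_3-\eps_1=X_1\,,\qquad a_1h(\eps_1)+a_3h(\eps_3)=X_2\,.
\end{equation}
They exist and are unique, because $h$ is a continuous increasing bijection of $\R$. If $a_1=a_3=a$, then
\begin{equation}\label{eq:size}
|\eps_1|+|\eps_3|\le|X_1|+|X_2|/a\,.
\end{equation}
Indeed, for strengths of opposite signs the left side equals $|X_1|$. Otherwise it is at most $|h(\eps_1)+h(\eps_3)|=|X_2|/a$.

Riemann solutions satisfy $E_t+Q_x\le0$ for all pairs \eqref{eq:pairs}. For the last pair, rarefactions and contact discontinuities produce no entropy. For a shock of strength $\eps$ and speed $\sigma$, the Rankine--Hugoniot conditions give
$Q_+-Q_--\sigma(E_+-E_-)=-|\sigma|\,a^2g(2|\eps|)\le0$.

\section{Approximate solutions}\label{sec:scheme}

We use Glimm's scheme on a fixed grid. For $\nu\in\mathbb N$ set
\[
\Lambda=\frac{p_o(-\infty)\,e^{2\xi m_o}}{a_m}\,,\qquad
\Delta x=2^{-\nu}(\xb-\xa)\,,\qquad \Delta t=\frac{\Delta x}{3\Lambda}\,,
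\]
and let $x_j=\xa+j\Delta x$, $t_n=n\Delta t$. Both interfaces are nodes of the grid. Fix a sequence $\theta=(\theta_n)_{n\ge0}$ in $]0,1[$ and put $U^\nu(\cdot,0-)=U_o$. For $n=0,1,\dots$ perform the following two steps.

\begin{enumerate}[(i)]
\item On each cell $]x_j,x_{j+1}[$, let $U^\nu(\cdot,t_n)$ be the constant $U^\nu(z_j^n,t_n-)$, where $z_j^n=x_j+\theta_n\Delta x$.
\item For $t_n<t<t_{n+1}$, define $U^\nu$ by juxtaposing the exact Riemann solutions at the nodes, taken right-continuous in $x$.
\end{enumerate}

The third component of $U^\nu$ is always $\lambda_o$. We show in Proposition~\ref{prop:global} that no speed exceeds $\Lambda$. Hence no wave reaches the midpoint of a cell within a time step, and (ii) is well defined.

\section{Interactions}\label{sec:interactions}

The {\em cost} of an $i$-wave of strength $\eps$ is $r_i[\eps]_++s_i[\eps]_-$. The weights $r_i$ of rarefactions and $s_i$ of shocks depend on the region of the wave:
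\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
 & r_1 & s_1 & r_3 & s_3\\ \hline
\cL & 1 & \xi & \xi & \xi^2\\
\cM & 1+\alpha\cH & \xi & 1+\beta\cH & \xi\\
\cR & \xi & \xi^2 & 1 & \xi
\end{array}
\end{equation}
In every region $1\le r_i\le\xi\le s_i$. The cost of a collection of waves, in particular of a Riemann solution, is the sum of their costs.

\subsection{Interactions with an interface}

A wave {\em approaches} an interface if it is a $3$-wave of the region just to its left, or a $1$-wave of the region just to its right.

\begin{lemma}\label{lem:interface}
Let a wave approach the interface $\bar x\in\{\xa,\xb\}$. Then the Riemann solution at $\bar x$ with the same jump costs no more than that wave.
\end{lemma}

\begin{proof}
The symmetry $(x,u)\mapsto(-x,-u)$ exchanges the two families, $\cL$ with $\cR$ and $\alpha$ with $\beta$, and it preserves \eqref{eq:table}. So it suffices to consider a $3$-wave, of strength $\delta\ne0$. Let $\rho=(a_1-a_3)/(a_1+a_3)$. By \eqref{eq:RP} we have $\eps_1=y$ and $\eps_3=\delta+y$, where $y$ is the zero of the strictly increasing function
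\[
\Psi(y)=(1+\rho)h(y)+(1-\rho)h(\delta+y)-(1+\rho)h(\delta)\,.
\]
Write $h(\eps)=\eps\,k(\eps)$, where $k(\eps)=1+\sum_{n\ge1}[\eps]_-^{2n}/(2n+1)!$ is convex on $\R$. Then $\Psi(0)=-2\rho\,h(\delta)$ and $\Psi(\rho\delta)=(1+\rho)\,\delta B$, with
\[
B=\rho\,k(\rho\delta)+(1-\rho)\,k\bigl((1+\rho)\delta\bigr)-k(\delta)\,.
\]
Since $\delta=\rho\cdot\rho\delta+(1-\rho)\cdot(1+\rho)\delta$, convexity gives $B\ge0$ if $0\le\rho<1$ and $B\le0$ if $\rho<0$. Hence $\Psi(0)\Psi(\rho\delta)\le0$, and $y$ lies between $0$ and $\rho\delta$. As $\rho=\alpha$ at $\xa$ and $\rho=-\beta$ at $\xb$, this means
\begin{equation}\label{eq:reflection}
(\eps_1,\eps_3)=\begin{cases}
\bigl(\tau\delta,\,(1+\tau)\delta\bigr),\quad 0\le\tau\le\alpha\,,&\text{if }\bar x=\xa\,,\\[2pt]
\bigl(-\tau\delta,\,(1-\tau)\delta\bigr),\quad 0\le\tau\le\beta\,,&\text{if }\bar x=\xb\,.
\end{cases}
\end{equation}
After division by $|\delta|$, the inequalities to be proved are
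\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & \delta>0 & \delta<0\\ \hline
\bar x=\xa & \tau+(1+\tau)(1+\beta\cH)\le\xi & \tau\xi+(1+\tau)\xi\le\xi^2\\
\bar x=\xb & \tau\xi+(1-\tau)\le1+\beta\cH & \tau(1+\alpha\cH)+(1-\tau)\xi\le\xi
\end{array}
\]
The first row follows from $\tau\le\alpha$ and from $2\alpha+(1+\alpha)\beta\cH\le\cH$, which holds by \eqref{eq:stab} and \eqref{eq:H}. The second row follows from $\tau\le\beta$ and $\alpha\le1$.
\end{proof}

\subsection{Interactions of any number of waves}

The next result is the core of the proof.

\begin{proposition}[Local decrease]\label{prop:local}
Let $\bar x\in\R$. Consider finitely many waves of the region or regions adjacent to $\bar x$, with total cost at most $\xi m_o$, and let $X$ be the sum of their jumps. Then the Riemann solution at $\bar x$ with jump $X$ costs no more than these waves.
\end{proposition}

\begin{proof}
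If $\bar x$ is an interface, replace each approaching wave by the two waves of Lemma~\ref{lem:interface}. This preserves $X$ and does not increase the cost. We may therefore assume that, for $i=1,3$, all $i$-waves belong to the same region as the $i$-wave $\eps_i$ of the Riemann solution. They then share its coefficient $a_i$ and its weights $r_i,s_i$.

Throughout the proof $\{i,j\}=\{1,3\}$. For both choices of $i$ we have
\begin{equation}\label{eq:weights}
0\le\frac{a_i}{a_1+a_3}\,(s_j-r_i)\le\frac{\cH}{2}\,(r_i+s_i)\,.
\end{equation}
Indeed, if $\xa\le\bar x\le\xb$, then $s_1=s_3=\xi$, so that $0\le s_j-r_i\le\cH$, while $r_i+s_i\ge2$. If $\bar x<\xa$, then $a_1=a_3$, $s_1-r_3=0$ and $s_3-r_1=\xi^2-1=\cH(r_1+s_1)$. The case $\bar x>\xb$ is symmetric.

Let $R_i$ and $S_i$ be the sums of the absolute strengths of the given $i$-rarefactions and $i$-shocks. The bound on the cost gives $S_i\le m_o$. Let $G_i$ be the sum of $g(|\delta|)$ over the given $i$-shocks $\delta$. Since $g$ is convex on $[0,+\infty[$ and $g(0)=0$, we have $0\le G_i\le g(S_i)$. The two equations \eqref{eq:RP} say that, for some $y\in\R$,
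\begin{equation}\label{eq:identity}
\eps_i=R_i-S_i+y\quad(i=1,3)\,,\qquad
(a_1+a_3)\,y=\sum_{i=1,3}a_i\bigl(g([\eps_i]_-)-G_i\bigr).
\end{equation}
The amount of $i$-shocks changes by $d_i:=[\eps_i]_--S_i\le[y]_-$. The amount of $i$-rarefactions changes by $[\eps_i]_+-R_i=d_i+y\le[y]_+$. So the cost of family $i$ changes by
\begin{equation}\label{eq:change}
D_i=(r_i+s_i)\,d_i+r_i\,y\ \le\ r_i[y]_++s_i[y]_-\,.
\end{equation}
We must show that $D_1+D_3\le0$.

\smallskip\noindent\fbox{$y>0$.}
By \eqref{eq:identity}$_2$, $\eps_i<0$ for some $i$. Then $d_i=-R_i-y\le-y$, and \eqref{eq:change}, \eqref{eq:weights} give $D_i+D_j\le-s_iy+r_jy\le0$.

\smallskip\noindent\fbox{$y\le0$.}
If $d_1,d_3\le0$, then $D_1,D_3\le0$. Otherwise $d_j>0$ for some $j$. Then $g([\eps_j]_-)>G_j$, and \eqref{eq:identity}$_2$ yields
\[
(a_1+a_3)\,|y|<a_i\bigl(g(S_i)-g([\eps_i]_-)\bigr).
\]
Hence $d_i<0$. Since $g'\le\cosh m_o-1$ on $[0,S_i]$, the right side is at most $a_i(\cosh m_o-1)|d_i|$. By \eqref{eq:change}, \eqref{eq:weights} and \eqref{eq:key},
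\[
D_i+D_j\le(s_j-r_i)|y|-(r_i+s_i)|d_i|
\le\Bigl(\frac{\cH}{2}(\cosh m_o-1)-1\Bigr)(r_i+s_i)|d_i|\le0\,.\qedhere
\]
\end{proof}

\subsection{Decrease of the functional and bounds on the variation}

Let $F_n$ be the total cost of the Riemann solutions issuing from the nodes at time $t_n$.

\begin{proposition}[Global decrease]\label{prop:global}
For all $\nu$ and $\theta$, the function $U^\nu$ is defined for all $t\ge0$, its waves have speeds of modulus at most $\Lambda$, and $\xi m_o\ge F_0\ge F_1\ge\cdots$. Moreover, $U^\nu$ takes values in a compact subset of $\Omega$ and $\tv U^\nu(\cdot,t)\le C$, where the set and the constant do not depend on $\nu$, $\theta$, $t$.
\end{proposition}

\begin{proof}
The Riemann problem at $(x_j,t_n)$ has the jump of $U^\nu(\cdot,t_n-)$ from $z_{j-1}^n$ to $z_j^n$.

For $n=0$, split this jump into those of the data over $[z_{j-1}^0,x_j]$ and $[x_j,z_j^0]$. By \eqref{eq:RP} with $a_1=a_3$, each part is the sum of the jumps of a $1$-wave and a $3$-wave of the corresponding region. By \eqref{eq:size}, the waves so obtained have total absolute strength at most $T_\ell/2$, $T_m/2$, $T_r/2$ in the three regions. Their total cost is therefore at most $\frac12(\xi^2T_\ell+\xi T_m+\xi^2T_r)=\xi m_o$. Proposition~\ref{prop:local}, applied at each node, gives $F_0\le\xi m_o$.

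Assume now that $U^\nu(\cdot,t_n)$ is defined, that $U^\nu(-\infty,t_n)=U_o(-\infty)$ and that $F_n\le\xi m_o$. The waves issuing at time $t_n$ have total absolute strength at most $\xi m_o$, and each shock among them has $|\eps|\le m_o$. By \eqref{eq:jumps}, along the whole sequence of these waves,
\begin{equation}\label{eq:TV}
\tv(\log p)\le2\xi m_o\,,\qquad \tv u\le2\xi m_o\max\{a_\ell,a_r\}\cosh m_o\,.
\end{equation}
In particular $p\le p_o(-\infty)e^{2\xi m_o}$, so no speed exceeds $\Lambda$ in modulus. Thus $U^\nu$ is defined up to $t_{n+1}$, and it satisfies \eqref{eq:TV}. It keeps its limit at $-\infty$, since step (ii) does not change it at the midpoints of the cells.

Cut the profile $U^\nu(\cdot,t_{n+1}-)$ at the points $z_j^{n+1}$. A cut may divide a rarefaction in two, which does not change the total cost $F_n$. Each interval $]z_{j-1}^{n+1},z_j^{n+1}]$ contains finitely many waves, all in regions adjacent to $x_j$. Their jumps add up to that of the new Riemann problem at $x_j$. Proposition~\ref{prop:local} gives $F_{n+1}\le F_n$, which completes the induction.

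The last assertion follows from \eqref{eq:TV}, from the fixed limit at $-\infty$ and from $v=a^2(\lambda_o)/p$.
\end{proof}

\section{Convergence and consistency of the scheme}\label{sec:convergence}

What remains is the classical argument of \cite{Glimm}, which we include for completeness. The constants $C$ below do not depend on $\nu$ or $\theta$.

\begin{proof}[End of the Proof of Theorem~\ref{thm:main}]
Replacing a function $f$ on each cell by one of its values there changes it by at most $\Delta x\tv f$ in $L^1$. The function $U^\nu(\cdot,t_n)$ is obtained in this way from $U^\nu(\cdot,t_n-)$. It is also obtained in this way from $U^\nu(\cdot,t)$, for $t_n<t<t_{n+1}$, by taking midpoints. Hence
\[
\|U^\nu(\cdot,t)-U^\nu(\cdot,s)\|_{L^1}\le C\,(|t-s|+\Delta t)\,.
\]
By Proposition~\ref{prop:global} and Helly's theorem, for every $\theta$ a subsequence of $U^\nu(\cdot,t)$ converges in $L^1_{\rm loc}$ for all $t\ge0$. The limit $U=(v,u,\lambda_o)$ takes values in a compact subset of $\Omega$ and satisfies $\tv U(\cdot,t)\le C$.

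We now choose $\theta$ so that \eqref{eq:weak} holds. Fix a pair \eqref{eq:pairs} and a test function $\varphi\ge0$. In each strip $t_n<t<t_{n+1}$ we have $E(U^\nu)_t+Q(U^\nu)_x\le0$. Summing over the strips gives
\[
\mathcal I(U^\nu)\ge\sum_{n\ge0}\int_\R\bigl(E(U^\nu(x,t_n-))-E(U^\nu(x,t_n))\bigr)\varphi(x,t_n)\,dx\,.
\]
At most $C/\Delta x$ values of $n$ contribute. Freezing $\varphi$ on each cell changes each term by at most $C\Delta x^2$. Therefore $\mathcal I(U^\nu)\ge\sum_nJ_n^\nu-C\Delta x$, where
\[
J_n^\nu=\sum_j\varphi(x_j,t_n)\int_{x_j}^{x_{j+1}}\bigl(E(U^\nu(x,t_n-))-E(U^\nu(z_j^n,t_n-))\bigr)\,dx
\]
satisfies $|J_n^\nu|\le C\Delta x$.

Let the $\theta_n$ be independent and uniformly distributed in $]0,1[$. Then $J_n^\nu$ depends only on $\theta_0,\dots,\theta_n$, and its mean with respect to $\theta_n$ is zero. So the $J_n^\nu$ are orthogonal, and
\[
\mathbb E\Bigl[\Bigl(\sum_nJ_n^\nu\Bigr)^2\Bigr]=\sum_n\mathbb E\bigl[(J_n^\nu)^2\bigr]\le C\,2^{-\nu}.
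\]
The right side is summable in $\nu$, hence $\sum_nJ_n^\nu\to0$ almost surely.

Choose one $\theta$ for which this holds for the five pairs \eqref{eq:pairs} and for a countable dense set of nonnegative test functions. The corresponding limit $U$ satisfies \eqref{eq:weak} for these test functions, and by density for all of them.
\end{proof}

We close with a comparison. The functional of \cite[(5.1)]{ABCD} depends on $\xi$ and on six parameters $K_{\eta,\zeta}^{\ell,m,r}$. Apart from its term for composite waves, it reduces to our $F_n$ for
\[
\xi=1+\cH\,,\qquad K_\eta^m=K_\zeta^m=\cH/2\,,\qquad
K_\eta^\ell|\eta|=K_\zeta^r|\zeta|=\cH\,,\qquad K_\zeta^\ell=K_\eta^r=0\,.
\]
In \cite{ABCD} the parameters must satisfy strict inequalities, because consistency is deduced from a geometric decay of the waves with their generation order. Here it is enough that $F_n$ does not increase, so the explicit values above can be used. Proposition~\ref{prop:local} takes the place of the classification of pairwise interactions and of the damping estimate for reflected shocks, which \cite{ABCD} imports from \cite{ABCD1}. The pre-Riemann solvers, the composite waves, the simplified solver, the generation orders, and the bounds on the number of fronts and on the size of rarefactions are no longer needed.

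\end{document}
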